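\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{defini}{Definition}

\newcommand{\area}{\operatorname{area}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{No Super-Quadratic Lower Bound for\\ Empty Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ points in the plane with no three on a line. A general $4$-hole is a simple quadrilateral, convex or not, that has four of the points as vertices and none in its interior. There are always $\Omega(n^2)$ general $4$-holes, and Aichholzer et al.\ conjectured that their number is always super-quadratic. The best examples known so far were random point sets, which have $\Theta(n^2\log n)$ general $4$-holes in expectation. We disprove the conjecture by constructing, for every $n$, a set of $n$ points with $O(n^2)$ general $4$-holes. The minimum number of general $4$-holes is therefore $\Theta(n^2)$.
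\end{abstract}

\section{Introduction}

Consider a planar set $S$ of $n$ points in general position, that is, with no three on a line. A \emph{general $k$-hole} of $S$ is a simple polygon with $k$ vertices from $S$ and no point of $S$ in its interior. The $3$-holes are also called \emph{empty triangles}.

Katchalski and Meir~\cite{KM} proved that the minimum number of empty triangles is $\Theta(n^2)$. B\'ar\'any and F\"uredi~\cite{BF} obtained the same order of magnitude for convex $4$-holes, and B\'ar\'any and Valtr~\cite{BV} found sets with about $1.62n^2$ empty triangles and $1.94n^2$ convex $4$-holes. Convex $7$-holes can be avoided altogether, as Horton~\cite{Horton} showed.

Less is known once convexity is dropped. Write $g_k(n)$ for the minimum number of general $k$-holes of an $n$-point set in general position. Aichholzer et al.~\cite{4holes} proved that $g_4(n)\ge \frac52n^2-O(n)$. In a subsequent paper, Aichholzer et al.~\cite{kholes} showed that $g_k(n)=\Omega(n^2)$ for every fixed $k$, and that $g_4(n)=O(n^{5/2}\log n)$. Fabila-Monroy, Huemer and Mitsche~\cite{FHM} proved that $n$ uniformly random points in a convex body have, in expectation, $(12+o(1))n^2\log n$ non-convex and $\Theta(n^2)$ convex $4$-holes. To our knowledge, the resulting estimate $g_4(n)=O(n^2\log n)$ is the best previous upper bound. It was conjectured in~\cite{kholes} that $g_k(n)$ is super-quadratic for $k\ge4$; the conjecture was recently restated by Bergold et al.~\cite[Section~3]{BOSS}.

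The problem can be phrased in terms of empty triangles. A \emph{hinge} of $S$ is a pair of empty triangles $pqr$ and $pqs$ with $r$ and $s$ on opposite sides of the line $pq$. We call $pq$ its \emph{diagonal} and $r,s$ its \emph{tips}. Every general $4$-hole is the union of the two triangles of one or two hinges. If each edge lay in a bounded number of empty triangles, there would be only $O(n^2)$ hinges. A super-quadratic lower bound on $g_4(n)$ would thus imply B\'ar\'any's conjecture that the largest number of empty triangles with a common edge tends to infinity with $n$; see~\cite{BK}. Our result is that there is no such lower bound.

\begin{theorem}\label{thm:main}
For every $n$, some set of $n$ points in general position in the plane has only $O(n^2)$ hinges. Consequently, $g_4(n)=\Theta(n^2)$.
\end{theorem}

Our sets do have edges that lie in linearly many empty triangles, but on average these edges have only a constant number of empty triangles on their other side. The construction does not decide B\'ar\'any's conjecture, or the growth of $g_k(n)$ for $k\ge5$.

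Almost all of our points lie in small flat clusters along a parabola, so that each cluster is seen from one side only. A few further points, the guards, pierce all triangles that join three clusters. Clusters and guards are both copies of what we call \emph{ruler sets}.

Several ingredients come from earlier work. As in Horton's sets~\cite{Horton}, heights are governed by the binary expansion of the $x$-coordinate, and one part of the set is placed high above another. Choosing a random point on each of many vertical unit segments is an idea of B\'ar\'any and F\"uredi~\cite{BF}, and piercing triangles by points next to their vertices goes back to~\cite{KM}. We use visible edges as Fabila-Monroy et al.~\cite{FHPV} do for Horton sets. We also use their technique of replacing points by small clusters and sorting empty triangles by the clusters of their vertices.

\paragraph{Outline.}
Section~\ref{sec:ruler} introduces ruler sets and provides the clusters (Theorem~\ref{thm:ruler}). In Section~\ref{sec:guard} we add guards to a set in convex position (Theorem~\ref{thm:guard}). In Section~\ref{sec:blowup} we combine the two constructions and prove Theorem~\ref{thm:main}.

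\section{Ruler sets}\label{sec:ruler}

Write a positive integer $i$ as $i=2^au$ with $u$ odd, and let $\chi(u)\in\{-1,0,1\}$ be congruent to $u$ modulo $3$. The \emph{level} and the \emph{row} of $i$ are
\[
\nu(i):=a \qquad\text{and}\qquad \rho(i):=3a+2+\chi(u).
\]
Level $a$ is thus divided into the rows $3a+1$, $3a+2$ and $3a+3$. Each of them consists of the positive members of one residue class modulo $6\cdot2^a$.

\begin{defini}
A \textbf{ruler set} of size $N$ is a set $\{(i,y_i):1\le i\le N\}$ in general position with $\rho(i)\le y_i<\rho(i)+1$ for all $i$.
\end{defini}

We write $x(p)$ and $y(p)$ for the coordinates of a point $p$. A point of a ruler set inherits the level $\nu(p)$ and the row of its $x$-coordinate, and its \emph{weight} is $w(p):=3\nu(p)+4$. We have $1\le y(p)<w(p)$, and of two points with different levels, the one with the larger level is higher. All weights are $O(\log N)$. At most $N/2^a$ points have level $a$, so for every fixed $c$,
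\begin{equation}\label{eq:weights}
\sum_p w(p)^c=O(N).
\end{equation}

The purpose of the term $\chi(u)$ is the following gap.

\begin{lemma}\label{lem:gap}
If two points $p,p'$ of a ruler set satisfy $|x(p')-x(p)|=2^{\nu(p)}$, then $y(p')>y(p)+1$.
\end{lemma}

\begin{proof}
Let $i=x(p)=2^au$ with $u$ odd, and let $j=x(p')=2^a(u\pm1)$. It suffices to show that $\rho(j)\ge\rho(i)+2$. This is clear if $\nu(j)\ge a+2$. Otherwise $j=2^{a+1}u'$ with $u'$ odd and $2u'=u\pm1$, and $\rho(j)-\rho(i)=3+\chi(u')-\chi(u)$. This is less than $2$ only if $\chi(u')=-1$ and $\chi(u)=1$. But then $2u'\equiv u\pmod 3$, a contradiction.
\end{proof}

In a point set with distinct $x$-coordinates, an edge $pq$ is \emph{visible} if every point whose $x$-coordinate is strictly between $x(p)$ and $x(q)$ lies below $pq$. When $p$ and $q$ are clear from the context, we put $\Delta_x:=|x(p)-x(q)|$ and $\Delta_y:=|y(p)-y(q)|$.

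\begin{lemma}\label{lem:visible}
Let $pq$ be a visible edge of a ruler set, with $y(p)\le y(q)$. Then $\Delta_x=t\,2^{\nu(p)}$ for an integer $t$ with $1\le t<\Delta_y<w(q)$.
\end{lemma}

\begin{proof}
Since $\nu(q)\ge\nu(p)$, we have $\Delta_x=t\,2^{\nu(p)}$ for a positive integer $t$. Let $p'$ be the point at horizontal distance $2^{\nu(p)}$ from $p$ in the direction of $q$. Either $p'=q$ or $p'$ lies below $pq$. By Lemma~\ref{lem:gap}, $\Delta_y\ge t\,(y(p')-y(p))>t$. Finally, $\Delta_y<y(q)<w(q)$.
\end{proof}

The weight $w(e)$ of an edge $e$ is the larger of the weights of its endpoints.

\begin{corollary}\label{cor:visible}
In a ruler set of size $N$, the sum of $w(e)^2$ over all visible edges $e$ is $O(N)$. Moreover, there are $O(N)$ paths of two visible edges.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:visible}, a visible edge of weight at most $W$ has horizontal length $t2^a$ with $t,a<W$. So each point is incident to at most $2W^2$ such edges. A point $q$ is therefore a heaviest vertex of $O(w(q)^2)$ visible edges and of $O(w(q)^4)$ paths of two visible edges. Now apply~\eqref{eq:weights}.
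\end{proof}

In a \emph{random ruler set}, the heights $y_i$ are independent and uniform in $[\rho(i),\rho(i)+1)$. Almost surely, the points are in general position and have distinct heights. The $x$-coordinate, level, row and weight of a point are not random.

\begin{lemma}\label{lem:prob}
Let $p,q,r$ be points of weight at most $W$ in a random ruler set, and let $a$ be the level of one of them. Condition on the positions of $p,q,r$ and of at most one further point. Then $pqr$ is empty with probability at most
\[
\exp\left(5-\frac{\area(pqr)}{24\,W^2\,2^a}\right).
\]
\end{lemma}

\begin{proof}
Let $T$ be the triangle $pqr$, and let $b$ be the row of its lowest vertex. This vertex has level at most $a$. Shrinking $T$ towards it by the factor $1/W$ gives a triangle contained in the strip $b\le y\le b+2$. Hence, for some $b'\in\{b,b+1\}$, the part $T'$ of $T$ in the strip $b'\le y\le b'+1$ has area at least $\area(T)/(2W^2)$. Row $b'$ is given by a residue class modulo some $D\le12\cdot2^a$.

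Let $\ell(x)\le1$ be the length of the vertical section of $T'$ at $x$. As $T'$ is convex, each set $\{x:\ell(x)>t\}$ with $0\le t\le1$ is an interval contained in $[1,N]$. If its length is $L$, then it contains at least $L/D-1$ integers of row $b'$. Integrating over $t$ gives
\[
\sum_{i:\,\rho(i)=b'}\ell(i)\ \ge\ \frac{\area(T')}{D}-1\ \ge\ \frac{\area(T)}{24\,W^2\,2^a}-1.
\]
Omitting the conditioned points decreases the sum by at most $4$. Each remaining point $(i,y_i)$ of row $b'$ lies in the interior of $T$ with probability $\ell(i)$, independently of the others. The claim follows from $1-\ell(i)\le e^{-\ell(i)}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $p,q$ be points of weight at most $W$ in a random ruler set of size $N$. For every other point $r$, put
\[
\varphi(r):=\exp\left(-\frac{\area(pqr)}{48\,W^2\,2^{\nu(r)}}\right).
\]
Then, conditioned on the positions of $p$ and $q$,
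\[
\sum_{r:\,w(r)\le W}\E\,\varphi(r)=O\left(W^3\min\left\{\frac1{\Delta_y},\frac N{\Delta_x}\right\}\right).
\]
\end{lemma}

\begin{proof}
The sum involves at most $W$ rows. Fix one of them, say row $b$ of level $a$, and put $\lambda:=48W^22^a$. We bound its contribution in two ways.

Let $(\xi(y),y)$ be the point of the line $pq$ at height $y$. For $r=(x,y)$ we have $\area(pqr)=\frac12\Delta_y|x-\xi(y)|$. If $y$ is fixed and $x$ runs through a residue class modulo $6\cdot2^a$, then
\[
\sum_x\exp\left(-\frac{\Delta_y|x-\xi(y)|}{2\lambda}\right)
\le 2\sum_{j\ge0}\exp\left(-\frac{j\Delta_y}{16W^2}\right)
\le 2+\frac{32W^2}{\Delta_y}.
\]
Integrating over $y\in[b,b+1)$ and using $\Delta_y<W$, we see that the row contributes $O(W^2/\Delta_y)$.

On the other hand, $\area(pqr)$ equals $\frac12\Delta_x$ times the vertical distance from $r$ to the line $pq$. Hence $\E\,\varphi(r)\le4\lambda/\Delta_x$. The row has at most $N/2^a$ points, so it contributes $O(W^2N/\Delta_x)$.
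\end{proof}

\begin{theorem}\label{thm:ruler}
For every $N\ge2$ there is a ruler set of size $N$ with
\begin{enumerate}
\item $O(N)$ visible edges and $O(N)$ paths of two visible edges,
\item $O(N)$ empty triangles that have a visible side, and
\item $O(N^2\log^7N)$ hinges.
\end{enumerate}
\end{theorem}

\begin{proof}
Every ruler set has the first property, by Corollary~\ref{cor:visible}. By Markov's inequality, it suffices to prove the other two bounds in expectation for a random ruler set.

We first count the empty triangles $pqr$ in which $pq$ is visible and $y(p)<y(q)$.

\emph{Case 1.} $w(r)\le w(q)$.
Fix $q$ and let $W:=w(q)$. Lemma~\ref{lem:visible} leaves at most $2W^2$ possible values of $x(p)$, and it requires $\Delta_y>1$. Given such positions of $p$ and $q$, the expected number of choices for $r$ is $O(W^3)$, by Lemmas~\ref{lem:prob} and~\ref{lem:sum}. So $q$ accounts for $O(w(q)^5)$ triangles in expectation.

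\emph{Case 2.} $w(r)>w(q)$.
Fix $r$ and let $W:=w(r)$. Fix also the level $a<W$ of $p$. For each $p$ of this level, Lemma~\ref{lem:visible} leaves at most $2W$ possible values of $x(q)$, and it requires $\Delta_y>1$ and $\Delta_x<2^a\Delta_y$. Given such positions, the line $pq$ reaches the height of $r$ within horizontal distance $W2^a$ of $p$. Therefore
\[
\area(pqr)\ge\tfrac12\bigl(|x(r)-x(p)|-W2^a\bigr).
\]
By Lemma~\ref{lem:prob}, the triangle is empty with probability at most
\[
\exp\left(6-\frac{|x(r)-x(p)|}{48\,W^2\,2^a}\right).
\]
Since $x(p)$ is a multiple of $2^a$, the sum of these bounds over $p$ is $O(W^2)$. Including the choices of $a$ and $q$, the point $r$ accounts for $O(w(r)^4)$ triangles in expectation.

By~\eqref{eq:weights}, both cases contribute $O(N)$ in total.

It remains to count hinges. Let $W=O(\log N)$ be the largest weight. Condition on the positions of four points $p,q,r,s$. The probability that both $pqr$ and $pqs$ are empty is at most the smaller of the two bounds from Lemma~\ref{lem:prob}, taken with $a=\nu(r)$ and $a=\nu(s)$. So it is at most their geometric mean, which is $e^5\varphi(r)\varphi(s)$. The heights of $r$ and $s$ are independent. By Lemma~\ref{lem:sum}, given the positions of $p$ and $q$, the expected number of hinges with diagonal $pq$ is
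\[
O\bigl(W^6\min\{1/\Delta_y,\,N/\Delta_x\}^2\bigr).
\]
The variable $y(p)-y(q)$ has density at most $1$, and
\[
\int_{-\infty}^{\infty}\min\{1/|t|,\,N/\Delta_x\}^2\,dt=4N/\Delta_x.
\]
Each value of $\Delta_x$ occurs for fewer than $N$ pairs. Hence the expected number of hinges is $O\bigl(W^6N^2\sum_{j=1}^N1/j\bigr)=O(N^2\log^7N)$.
\end{proof}

\section{Guarded convex sets}\label{sec:guard}

The guards come from a ruler set whose rows are almost horizontal. Let $N\ge6$ and $\delta:=1/(2N)$. Place the points of row $1$ on the parabola $y=1+\delta(x/N)^2$. Choose all other heights $y_i\in[\rho(i),\rho(i)+\delta]$ so that the set is in general position. Call the resulting ruler set $G$, and let $W_0=O(\log N)$ be its largest weight.

A \emph{base point} is a point $z=(x,0)$ with $1\le x\le N$ such that $G\cup\{z\}$ is in general position and has distinct $x$-coordinates. This excludes finitely many values of $x$. Visibility of an edge $zg$ and emptiness of a triangle $zgg'$, for $g,g'\in G$, always refer to the set $G\cup\{z\}$. We describe the direction from $z$ to $g\in G$ by
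\[
\sigma_x(g):=\frac{x(g)-x}{y(g)}.
\]
For fixed $g$ and $g'$, the difference $\sigma_x(g)-\sigma_x(g')$ is an affine function of $x$, and the absolute value of its slope is
\begin{equation}\label{eq:slope}
\frac{|y(g)-y(g')|}{y(g)\,y(g')}.
\end{equation}

\begin{lemma}\label{lem:base}
Let $z=(x,0)$ be a base point, and let $g,g'\in G$.
\begin{enumerate}
\item If $zg$ is visible, then $|\sigma_x(g)|\le1$. In particular, $|x(g)-x|\le w(g)$.
\item If $zgg'$ is empty, then $|\sigma_x(g)-\sigma_x(g')|\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the point of $G$ that follows $z$ in $x$-order in the direction of $g$. It has horizontal distance at most $1$ from $z$ and height at least $1$. If $zg$ is visible, this point equals $g$ or lies below $zg$. This proves the first claim.

For the second, suppose that $\sigma_x(g')-\sigma_x(g)>8$. Both values lie in $[1-x,N-x]$. So $[x+\sigma_x(g)+1,\ x+\sigma_x(g')-1]$ is a subinterval of $[1,N]$ of length more than $6$, and it contains $x(o)$ for a point $o$ of row $1$. As $|\sigma_x(o)-(x(o)-x)|\le N\delta<1$, we get $\sigma_x(g)<\sigma_x(o)<\sigma_x(g')$. Thus the ray from $z$ through $o$ crosses the interior of the segment $gg'$.

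Over $[1,N]$, the tangent to the parabola at $o$ stays between the heights $1-\delta$ and $1+\delta$. It therefore has $z$ strictly below it and all of $G\setminus\{o\}$ strictly above it. Hence the ray meets $o$ before it meets $gg'$, and $zgg'$ is not empty.
\end{proof}

\begin{lemma}\label{lem:twobase}
Let $z,z'$ be base points at distance more than $32W_0^2$, and let $g,g'\in G$.
\begin{enumerate}
\item The edges $zg$ and $z'g$ are not both visible.
\item If $zgg'$ and $z'gg'$ are both empty, then $z$ and $z'$ lie on the same side of the line $gg'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If both edges were visible, then $z$ and $z'$ would have distance at most $2W_0$, by Lemma~\ref{lem:base}. If both triangles are empty, then $\sigma_x(g)-\sigma_x(g')$ changes by at most $16$ between $z$ and $z'$. By~\eqref{eq:slope}, $|y(g)-y(g')|<1/2$, so $g$ and $g'$ are in the same row. The slope of the line $gg'$ is then at most $\delta$ in absolute value. Over $[1,N]$ this line has height at least $1-N\delta>0$, so it passes above both base points.
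\end{proof}

The \emph{cost} $\kappa(z)$ of a base point $z$ is the number of pairs $(g,g')\in G\times G$ that are of at least one of the following types.
\begin{itemize}
\item[(A)] Both $zg$ and $zg'$ are visible. Here $g=g'$ is allowed.
\item[(B)] The edge $zg$ is visible and $zgg'$ is an empty triangle.
\item[(C)] The edge $zg$ is visible and $gg'$ is a visible edge of $G$.
\item[(D)] The triangle $zgg'$ is empty and $gg'$ is a visible edge of $G$.
\end{itemize}

\begin{lemma}\label{lem:cost}
We have $\int_1^N\kappa\bigl((x,0)\bigr)\,dx=O(N)$.
\end{lemma}

\begin{proof}
For each pair we bound the measure of the set of $x$ for which it is counted.

For types (A) and (B), Lemma~\ref{lem:base} gives $|\sigma_x(g)|,|\sigma_x(g')|\le9$. So $x(g)$ and $x(g')$ are both within $9W$ of $x$, where $W$ is the larger of the two weights. Once a heaviest point of the pair is fixed, there are $O(W)$ choices for the other point, and $x$ is confined to an interval of length $18W$. By~\eqref{eq:weights}, these types contribute $O(N)$.

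For types (C) and (D), let $e=gg'$. In type (C), $x$ is confined to an interval of length $2w(e)$. In type (D), the quantity~\eqref{eq:slope} is at least $1/w(e)^2$ by Lemma~\ref{lem:visible}, so Lemma~\ref{lem:base} confines $x$ to an interval of length $16w(e)^2$. By Corollary~\ref{cor:visible}, these types also contribute $O(N)$.
\end{proof}

From now on let $N:=4m^3$, where the integer $m$ is large enough that $m>32W_0^2$. For $\tau\in[m^3+1,3m^3]$, consider the points
\[
z_d:=(\tau+m^3/d,\ 0),\qquad d\in\mathbb{Z},\ 0<|d|<m.
\]
Their pairwise distances exceed $m$, and for all but finitely many $\tau$ they are all base points. By Lemma~\ref{lem:cost}, the average of $\kappa(z_d)$ over $\tau$ is $O(1)$ for each $d$. We fix $\tau$ so that all $z_d$ are base points and
\begin{equation}\label{eq:cost}
\sum_d\kappa(z_d)=O(m).
\end{equation}

The \emph{corners} are the points $v_i:=(i,i^2)$ for $1\le i\le m$. With $v_i$ we associate the affine coordinates
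\[
X_i:=x-i,\qquad Y_i:=y-2ix+i^2.
\]
In these coordinates $v_j=(j-i,(j-i)^2)$, so all corners other than $v_i$ lie in the half-plane $H_i:=\{Y_i>0\}$. For $\varepsilon>0$, the map
\[
\Phi_i:=\left(\tau+m^3\,\frac{X_i}{Y_i},\ \frac{\varepsilon}{Y_i}\right)
\]
is a projective bijection from $H_i$ to the open upper half-plane. It maps triangles in $H_i$ to triangles, and it preserves whether a line separates two points of $H_i$. Rays from $v_i$ become vertical half-lines, on which points closer to $v_i$ are higher. Consequently, for $p,q\in H_i$, the interior of the triangle $v_ipq$ is mapped to the open region vertically above the segment $\Phi_i(p)\Phi_i(q)$.

The \emph{guards} of $v_i$ are the points of $G_i:=\Phi_i^{-1}(G)$. Put $K_i:=G_i\cup\{v_i\}$. As $\varepsilon\to0$, the points of $K_j$ tend to $v_j$, and for $i\ne j$ the points of $\Phi_i(K_j)$ tend to $z_{j-i}$. So the following conditions hold for all small $\varepsilon$.

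\begin{defini}\label{def:guard}
The set $K:=K_1\cup\dots\cup K_m$ is a \textbf{guarded convex set} if it has the following properties.
\begin{enumerate}
\item No three points from three different sets $K_i$ are collinear.
\item For $i\ne j$ we have $K_j\subset H_i$, and every point of $\Phi_i(K_j)$ has height less than $1$.
\item For $i\ne j$, every point of $\Phi_i(K_j)$ lies strictly on the same side as $z_{j-i}$ of every line through two points of $G$, and of every vertical line through a point of $G$.
\end{enumerate}
\end{defini}

Such a set has $m+4m^4$ points. It is in general position: for triples within one $K_i$ this holds because $G$ is in general position and has distinct $x$-coordinates, and for all other triples it follows from Properties~1 and~3.

We identify each guard $g\in G_i$ with the point $\Phi_i(g)$ of $G$. We say that $g\in G_i$ \emph{faces} an index $j\ne i$ if $z_{j-i}\,g$ is visible. By Lemma~\ref{lem:twobase}, a guard faces at most one index.

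\begin{obs}\label{obs:chart}
Let $i\ne j$, let $p\in K_j$, and let $g,g'\in G_i$.
\begin{enumerate}
\item[(a)] If $v_ipq$ is an empty triangle of $K$, then either $q\in K_j$, or $q$ is a guard in $G_i$ that faces $j$.
\item[(b)] If $v_igg'$ is an empty triangle of $K$, then $gg'$ is a visible edge of $G$.
\item[(c)] If $pgg'$ is an empty triangle of $K$, then $z_{j-i}\,gg'$ is empty.
\end{enumerate}
\end{obs}

\begin{proof}
In (a), no point of $G$ lies vertically above the segment $\Phi_i(p)\Phi_i(q)$. If $q\in K_l$ with $l\notin\{i,j\}$, then any point of $G$ with $x$-coordinate between those of $z_{j-i}$ and $z_{l-i}$ would lie there, by Properties~2 and~3. If $q\in G_i$, then Property~3 allows us to replace $\Phi_i(p)$ by $z_{j-i}$, so $q$ faces $j$. Part (b) follows from the description of $\Phi_i$, and part (c) from Property~3.
\end{proof}

\begin{theorem}\label{thm:guard}
In a guarded convex set with $m$ corners, no empty triangle and no hinge has more than two corners among its vertices. The numbers of empty triangles and of hinges with exactly two corners are $O(m^2)$.
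\end{theorem}

\begin{proof}
Let $\kappa_{ij}:=\kappa(z_{j-i})$, and let $f_{ij}$ be the number of guards in $G_i$ that face $j$. The pairs of type (A) show that $f_{ij}\le f_{ij}^2\le\kappa_{ij}$. By~\eqref{eq:cost}, $\sum_{i\ne j}\kappa_{ij}=O(m^2)$. Below, (a), (b) and (c) refer to Observation~\ref{obs:chart}.

Let $v_iv_jq$ be an empty triangle. Applying (a) at $v_i$ and at $v_j$, we find that $q$ is a guard in $G_i$ facing $j$, or a guard in $G_j$ facing $i$. So $q$ is not a corner, and there are at most $f_{ij}+f_{ji}$ choices for it. This proves both claims about triangles.

A hinge with more than two corners must therefore have a diagonal $v_ig$, with $g$ a guard, and tips $v_j$ and $v_l$. Then $g\in(G_i\cup G_j)\cap(G_i\cup G_l)=G_i$, and $g$ faces both $j$ and $l$. This is impossible.

Now fix $i\ne j$, and consider the hinges whose vertices are $v_i$, $v_j$ and two guards $g,g'$. It suffices to show that there are $O(\kappa_{ij}+\kappa_{ji})$ of them. Up to symmetry, there are three cases.

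\emph{Case 1.} The diagonal is $v_iv_j$.
There are at most $(f_{ij}+f_{ji})^2$ choices for the tips.

\emph{Case 2.} The diagonal is $v_ig$, and the tips are $v_j$ and $g'$.
As $v_iv_jg$ is empty, there are two possibilities for $g$.

\emph{Case 2a.} The guard $g$ is in $G_i$ and faces $j$.
Suppose that $g'\in G_l$ with $l\ne i$. By (a), $g$ faces $l$, so $l=j$. By Property~3, $g'$ and $v_j$ then lie on the same side of the line $v_ig$, which cannot happen in a hinge. Hence $g'\in G_i$. By (b), the pair $(g,g')$ is of type (C) for $z_{j-i}$. This gives at most $\kappa_{ij}$ hinges.

\emph{Case 2b.} The guard $g$ is in $G_j$ and faces $i$.
We apply (a) to the triangle $v_igg'$. Either $g'$ is in $G_i$ and faces $j$, which gives at most $f_{ij}f_{ji}$ hinges, or $g'\in G_j$. In the latter case $(g,g')$ is of type (B) for $z_{i-j}$, by (c). This gives at most $\kappa_{ji}$ hinges.

\emph{Case 3.} The diagonal is $gg'$, and the tips are $v_i$ and $v_j$.
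Suppose that $g\in G_l$ with $l\notin\{i,j\}$. Applying (a) to both triangles gives $g'\in(G_i\cup G_l)\cap(G_j\cup G_l)=G_l$. By (c), the triangles $z_{i-l}\,gg'$ and $z_{j-l}\,gg'$ are empty. By Property~3, the line $gg'$ separates $z_{i-l}$ from $z_{j-l}$. This contradicts Lemma~\ref{lem:twobase}.

Hence $g$, and likewise $g'$, lies in $G_i\cup G_j$. If both lie in $G_i$, then $(g,g')$ is of type (D) for $z_{j-i}$, by (b) and (c). This gives at most $\kappa_{ij}$ hinges, and symmetrically there are at most $\kappa_{ji}$ with both guards in $G_j$. If $g\in G_i$ and $g'\in G_j$, then by (a), $g$ faces $j$ and $g'$ faces $i$. This gives at most $f_{ij}f_{ji}$ hinges.

Each of these bounds is $O(\kappa_{ij}+\kappa_{ji})$, as required.
\end{proof}

\section{Blown-up guarded convex sets}\label{sec:blowup}

Let $K$ be a guarded convex set with $m$ corners, and let $M\ge2$. For each $i$, take a ruler set from Theorem~\ref{thm:ruler} with between $2$ and $M$ points. For $\eta>0$, let $A_i$ be its image under the affine map that sends $(x,y)$ to the point with coordinates $(X_i,Y_i)=(\eta x,\eta^2y)$. We call $A_i$ a \emph{cluster}. It inherits the left-to-right order and the visible edges of the ruler set.

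Let $S$ be obtained from $K$ by replacing each corner $v_i$ with $A_i$. Let $\pi\colon S\to K$ be the map that sends $A_i$ to $v_i$ and fixes the guards.

\begin{defini}\label{def:blowup}
The set $S$ is a \textbf{blown-up guarded convex set} if it has the following properties.
\begin{enumerate}
\item Any three points of $S$ with distinct images under $\pi$ have the same orientation as their images.
\item If $p,q\in A_i$ with $p$ to the left of $q$, and $s\in S\setminus A_i$, then $(p,q,s)$ is oriented counterclockwise.
\end{enumerate}
\end{defini}

Both properties hold for all small $\eta$. For the first this follows from the general position of $K$. For the second, let $x<x'$ be the $x$-coordinates of $p$ and $q$ in the ruler set. Twice the signed area of $(p,q,s)$ is $\eta\,(x'-x)\,Y_i(\pi(s))+O(\eta^2)$ as $\eta\to0$, and $Y_i(\pi(s))>0$. The two properties also show that $S$ is in general position.

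\begin{obs}\label{obs:blowup}
Let $pqs$ be an empty triangle of $S$.
\begin{enumerate}
\item[(a)] If $\pi(p),\pi(q),\pi(s)$ are distinct, then they span an empty triangle of $K$.
\item[(b)] If $p,q\in A_i$ and $s\notin A_i$, then $pq$ is a visible edge of $A_i$.
\end{enumerate}
\end{obs}

\begin{proof}
By Property~1, any preimage of a point inside $\pi(p)\pi(q)\pi(s)$ lies inside $pqs$. This proves (a). For (b), let $p$ be to the left of $q$, and suppose that $o\in A_i$ lies between them and above $pq$. Then $(p,q,o)$ is counterclockwise, and by Property~2 so are $(p,o,s)$ and $(o,q,s)$. Thus $o$ lies inside $pqs$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
If $S$ has $n$ points, then the number of its hinges is
\[
O\bigl(m^2M^2+mMn+|K|^4M+mM^2\log^7M\bigr).
\]
\end{lemma}

\begin{proof}
We sort the hinges according to which of their vertices have the same image under $\pi$. Observation~\ref{obs:blowup} is used in the first four cases.

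\emph{Case 1.} The four images are distinct.
By Property~1, they form a hinge of $K$. A hinge of $K$ with $t$ corners arises from at most $M^t$ hinges of $S$. By Theorem~\ref{thm:guard}, this case gives $O(m^2M^2+|K|^4M)$ hinges.

\emph{Case 2.} There are exactly three distinct images.
Let $p,p'\in A_i$ be the two vertices with the same image. By Property~2 they do not form the diagonal, and by Property~1 they are not the two tips. So we may assume that the diagonal is $pq$ and the tips are $p'$ and $s$. Then $pp'$ is a visible edge of $A_i$, and $v_i\pi(q)\pi(s)$ is an empty triangle of $K$.

Fix this triangle and the roles of its vertices. By Theorem~\ref{thm:ruler}, there are $O(M)$ choices for $(p,p')$. There are at most $M$ choices for $(q,s)$ if the triangle has two corners, and there is one choice if it has one corner. By Theorem~\ref{thm:guard}, this case gives $O(m^2M^2+|K|^3M)$ hinges.

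\emph{Case 3.} Two vertices lie in $A_i$ and two in $A_j$, with $i\ne j$.
By Property~2, the diagonal joins the two clusters. Hence the two vertices in $A_i$ form a visible edge, and so do the two in $A_j$. This case gives $O(m^2M^2)$ hinges.

\emph{Case 4.} Three vertices lie in $A_i$, and the fourth vertex $s$ does not.
If $s$ is a tip, then the diagonal is visible, and the other triangle is an empty triangle of $A_i$ with a visible side. If $s$ is an endpoint of the diagonal, then the other three vertices form a path of two visible edges. By Theorem~\ref{thm:ruler}, there are $O(M)$ hinges for each choice of $i$ and $s$. This case gives $O(mMn)$ hinges.

\emph{Case 5.} All four vertices lie in one cluster.
By Theorem~\ref{thm:ruler}, this case gives $O(mM^2\log^7M)$ hinges.
\end{proof}

It only remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Let $m:=\lfloor n^{1/20}\rfloor$ and $M:=\lceil n/m\rceil$. Take a guarded convex set $K$ with $m$ corners; it has $4m^4$ guards. Blow it up with clusters of total size $n-4m^4$ whose sizes differ by at most one. Each cluster then has between $2$ and $M$ points, and the resulting set $S$ has exactly $n$ points.

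We have $mM=O(n)$ and $|K|^4=O(n^{4/5})$. By Lemma~\ref{lem:count}, the number of hinges of $S$ is
\[
O\left(n^2+n^{9/5}+\frac{n^2\log^7n}{m}\right)=O(n^2).
\]
Every general $4$-hole is cut into a hinge by an interior diagonal, and the hinge determines the hole. So $g_4(n)=O(n^2)$. Together with the bound $g_4(n)\ge\frac52n^2-O(n)$ from~\cite{4holes}, this gives $g_4(n)=\Theta(n^2)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{kholes}
O.~Aichholzer, R.~Fabila-Monroy, H.~Gonz\'alez-Aguilar, T.~Hackl, M.~A. Heredia, C.~Huemer, J.~Urrutia, P.~Valtr, and B.~Vogtenhuber.
\newblock On $k$-gons and $k$-holes in point sets.
\newblock {\em Computational Geometry}, 48(7):528--537, 2015.

\bibitem{4holes}
O.~Aichholzer, R.~Fabila-Monroy, H.~Gonz\'alez-Aguilar, T.~Hackl, M.~A. Heredia, C.~Huemer, J.~Urrutia, and B.~Vogtenhuber.
\newblock 4-holes in point sets.
\newblock {\em Computational Geometry}, 47(6):644--650, 2014.

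\bibitem{BF}
I.~B\'ar\'any and Z.~F\"uredi.
\newblock Empty simplices in Euclidean space.
\newblock {\em Canadian Mathematical Bulletin}, 30(4):436--445, 1987.

\bibitem{BK}
I.~B\'ar\'any and G.~K\'arolyi.
\newblock Problems and results around the Erd\H{o}s--Szekeres convex polygon theorem.
\newblock In {\em Discrete and Computational Geometry (Tokyo, 2000)}, LNCS 2098, pages 91--105. Springer, 2001.

\bibitem{BV}
I.~B\'ar\'any and P.~Valtr.
\newblock Planar point sets with a small number of empty convex polygons.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 41(2):243--266, 2004.

\bibitem{BOSS}
H.~Bergold, J.~Orthaber, M.~Scheucher, and F.~Schr\"oder.
\newblock Holes in convex and simple drawings.
\newblock {\em Journal of Graph Algorithms and Applications}, 29(3):23--38, 2025.

\bibitem{FHPV}
R.~Fabila-Monroy, C.~Hidalgo-Toscano, D.~Perz, and B.~Vogtenhuber.
\newblock No selection lemma for empty triangles.
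\newblock arXiv:2210.00630, 2022.

\bibitem{FHM}
R.~Fabila-Monroy, C.~Huemer, and D.~Mitsche.
\newblock Empty non-convex and convex four-gons in random point sets.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 52(1):52--64, 2015.

\bibitem{Horton}
J.~D. Horton.
\newblock Sets with no empty convex 7-gons.
\newblock {\em Canadian Mathematical Bulletin}, 26(4):482--484, 1983.

\bibitem{KM}
M.~Katchalski and A.~Meir.
\newblock On empty triangles determined by points in the plane.
\newblock {\em Acta Mathematica Hungarica}, 51(3--4):323--328, 1988.

\end{thebibliography}

\end{document}
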